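\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Cat map modulo prime powers]
{On the limit law for matrix elements\\ of the cat map modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer proved that the normalized matrix elements of the quantized cat
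map modulo $p^k$, $k>1$, have a limiting distribution as $p\to\infty$.
We give a short proof that treats split and inert primes, and even and
odd exponents, together, and that evaluates no exponential sum modulo
$p^k$. Each Hecke eigenfunction lives on a conic over $\bbF_p$, and
its matrix elements are read off from the points where this conic
meets a translate of itself. The argument is uniform in $k$, and it
also gives a limit law for all smooth observables.
\end{abstract}
\maketitle

\section{Introduction}
A hyperbolic matrix $A\in\SL(2,\bbZ)$ defines a chaotic map of the
torus $\bbT^2=\bbR^2/\bbZ^2$. Its quantization, due to Hannay and Berry
\cite{HB}, is a unitary operator $U_N(A)$ on
$\calH_N=L^2(\bbZ/N\bbZ)$, where $1/N$ stands for Planck's constant. A
smooth real function $f$ on the torus is quantized as a Hermitian
operator $\Op_N(f)$ on the same space.

Kurlberg and Rudnick \cite{KR00} placed $U_N(A)$ in a commutative
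group of Hecke operators. They proved that if $\psi_1,\dots,\psi_N$ is
an orthonormal basis of joint eigenfunctions (a \emph{Hecke basis}),
then the diagonal matrix elements of $\Op_N(f)$ tend to the mean of
$f$. In \cite{KR05} they considered the fluctuations
\[
F_j^{(N)}=\sqrt N\Big(\langle\Op_N(f)\psi_j,\psi_j\rangle-\int_{\bbT^2}f\Big).
\]
For prime $N$ they conjectured that these are distributed in the limit
like a weighted sum of traces of independent random elements of
$\mathrm{SU}(2)$. The weights are
\[
f^\#(\nu)=\sum_{Q(n)=\nu}(-1)^{n_1n_2}\hat f(n),
\]
where $Q(n)=\omega(nA,n)$ and $\omega(m,n)=m_1n_2-m_2n_1$.

For $N=p^k$ with $k>1$, Kelmer \cite{Ke} established a different limit
law. His proof first expresses the matrix elements as exponential
sums. This uses explicit eigenfunctions when $p$ splits, and an
inductive computation of the character of the Weil representation when
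$p$ is inert. The sums are then evaluated, separately for even and odd
$k$, and their mixed moments are found by counting points modulo prime
powers. (The last two steps have a parallel for Kloosterman sums in
\cite{KeSums}.) In this paper we obtain the law directly from the
commutation relations of the model, without passing through these
sums.

\subsection{Results}
Let $\mu=\frac12\delta_{\pi/2}+\frac{d\theta}{2\pi}$, a probability
measure on $[0,\pi)$. Take independent angles $\theta_\nu$ with law
$\mu$ and put
\[
Y_f=2\sum_{\nu\ne0}f^\#(\nu)\cos\theta_\nu .
\]
The following is \cite[Theorem 3]{Ke}, with the addition that the
exponent may vary.

\begin{thm}\label{t:main}
Let $f$ be a real trigonometric polynomial. Let $p\to\infty$ through
primes and let $N=p^k$, where $k\ge2$ is fixed or depends on $p$ in any
way. Then for every choice of Hecke bases and every interval $[a,b]$,
\[
\frac1N\,\#\{j: a\le F_j^{(N)}\le b\}\longrightarrow\Prob(Y_f\in[a,b]).
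\]
\end{thm}

A mean square estimate then removes the restriction on $f$.

\begin{cor}\label{c:smooth}
For every real $f\in C^\infty(\bbT^2)$, and $N$ as above, the
distribution of the $F_j^{(N)}$ converges weakly to that of $Y_f$.
\end{cor}

The idea is to cut $\calH_N$ into $p^2$ cells indexed by $\bbF_p^2$. A
typical Hecke eigenfunction is spread evenly over the cells of a conic
$Q(x)=t$. The observable $e^{2\pi i n\cdot x}$ translates the cells by
$n$, and in general the conic meets its translate in zero or two
points. In the first case the matrix element vanishes. In the second
it is a sum of two conjugate terms, whose modulus is determined by the
transversality of the intersection. We never need to find their
phases. It is enough to see how the phases rotate when the
eigenfunction is twisted by a character of the Hecke group modulo $p$.

\begin{rem}
The closest precedent for the decomposition is Olofsson's work on
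supremum norms \cite[Section 6]{Ol1}; see also its sequel \cite{Ol2}
and the earlier paper of Knabe \cite{Kn}. For even $k$, Olofsson
localizes Hecke eigenfunctions on conics modulo $p^{k/2}$, and Lemma
\ref{l:conic} below is a coarser form of his Corollary 6.2. We work
modulo $p$ instead, and deal with the resulting larger cells by Lemma
\ref{l:unbiased}. The last step of that lemma is the usual passage
from trace orthogonality to mutually unbiased bases, as in
\cite[Section 3]{BBRV}. Three ideas are kept from \cite{Ke}: averaging
over twists, the auxiliary polynomial of Lemma \ref{l:indep}, and the
use of Weil's bound for patterns of quadratic residues. The exact
formula \cite[Theorem 1]{Ke} is neither used nor reproved.
\end{rem}

\subsection{Outline}
Section \ref{s:back} sets up the model. In Section \ref{s:form} we
introduce the cells and write each matrix element in terms of a phase.
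Section \ref{s:phase} shows that the phases are jointly
equidistributed. Theorem \ref{t:main} and Corollary \ref{c:smooth} are
deduced in Section \ref{s:end}.

\section{Background}\label{s:back}
We use the model of \cite{KR00}, with the conventions of \cite{Ke}.

\subsection{Classical dynamics}
Vectors are rows. Put $D=\Tr(A)^2-4$ and $J=A-A^{-1}=2A-\Tr(A)I$, so
that $\Tr J=0$ and $\det(aI+bJ)=a^2-Db^2$. The form $Q$ has
discriminant $D$, which is not a square, so $Q(n)\neq0$ for
$0\neq n\in\bbZ^2$. Since $A$ preserves $\omega$,
\begin{equation}\label{e:polar}
Q(x+n)=Q(x)+Q(n)+\omega(nJ,x),\qquad \omega(nJ,n)=2Q(n).
\end{equation}
Also $Q(nB)=\det(B)Q(n)$ whenever $B$ commutes with $A$.

\subsection{Quantum kinematics}
Throughout, $p\nmid 2D$ is prime, $k\ge2$, $N=p^k$ and $d=p^{k-2}$. We
write $e_N(x)=e^{2\pi ix/N}$, with fractions in the argument read
modulo $N$. For $n\in(\bbZ/N\bbZ)^2$ let $T(n)$ be the unitary operator
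\[
T(n)\psi(y)=e_N(n_1n_2/2+n_2y)\,\psi(y+n_1).
\]
Then $\Op_N(f)=\sum_{n\in\bbZ^2}(-1)^{n_1n_2}\hat f(n)T(n)$, and
\begin{equation}\label{e:heis}
T(m)T(n)=e_N\big(\omega(m,n)/2\big)T(m+n)=e_N\big(\omega(m,n)\big)T(n)T(m).
\end{equation}
The $T(n)$ are orthogonal for the trace inner product, so they span
all operators on $\calH_N$. In particular only scalars commute with
all of them.

\subsection{Quantum dynamics and Hecke eigenfunctions}\label{ss:hecke}
The propagators $U_N(B)$ form a unitary representation of
$\SL(2,\bbZ/N\bbZ)$ with $U_N(B)^{-1}T(n)U_N(B)=T(nB)$. The Hecke
group modulo $p^l$ is
\[
C(p^l)=\{aI+bJ: a,b\in\bbZ/p^l\bbZ,\ a^2-Db^2=1\}.
\]
We abbreviate $C=C(N)$ and $G=C(p)$. As $C$ is commutative,
$U(B)=U_N(B)^{-1}$ is a unitary representation of $C$, and
\begin{equation}\label{e:egorov}
U(B)T(n)U(B)^{-1}=T(nB).
\end{equation}
Nothing else about the propagators will be needed. A Hecke
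eigenfunction is a unit vector $\psi$ with $U(B)\psi=\chi(B)\psi$ for
some character $\chi$ of $C$.

If $p\nmid Q(n)$, then $n,nA$ is a basis of $(\bbZ/p^l\bbZ)^2$, so each
vector $n'$ equals $nB$ for exactly one $B=aI+bJ$. This $B$ lies in
$C(p^l)$ precisely when $Q(n')\equiv Q(n)$. There are two
consequences. First, as in \cite{KR05}, for a Hecke eigenfunction
$\psi$ and $p\nmid\nu=Q(n)$ the number
\[
X_\nu(\psi)=\sqrt N\,\langle T(n)\psi,\psi\rangle
\]
depends on $n$ only through $\nu$. Second, for $t\in\bbF_p^*$ the group
$G$ acts simply transitively on the conic
\[
\Gamma_t=\{x\in\bbF_p^2:Q(x)=t\}.
\]
Such a conic has $p-(\frac Dp)$ points \cite[Theorem 6.26]{LN}, so
$|G|=p\pm1$.

A matrix $aI+bJ$ modulo $N$ whose determinant is $1$ modulo $p$ can be
moved into $C$ by dividing it by the square root of its determinant
that is $1$ modulo $p$. Hence reduction $C\to G$ is onto, and we may fix
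$B_0\in C$ with $B_0\equiv I+pJ\pmod{p^2}$. Since $p$ is odd, the
binomial theorem and induction on $h$ give
\begin{equation}\label{e:power}
B_0^{ap^h}\equiv I+ap^{h+1}J\pmod{p^{h+2}}
\qquad(a\ge0,\ 0\le h\le k-2).
\end{equation}

\subsection{Limit distribution}
The distribution of a finite family of points is the probability
measure that gives them equal weight. Weak convergence on $\bbR$
implies convergence on every interval if the limit has no atoms. The
variable $Y_f$ has an atom at $0$, which we shall account for
separately.

We use two standard tools. The first is Weyl's criterion: probability
measures on a torus converge weakly to Haar measure if the integral of
each nontrivial character tends to zero. The second is Weil's bound
(\cite{Weil}, \cite[Theorem 5.41]{LN}): if $q\in\bbF_p[t]$ is
squarefree and nonconstant, then
\begin{equation}\label{e:weil}
\Big|\sum_{t\in\bbF_p}\Big(\frac{q(t)}p\Big)\Big|\le(\deg q-1)\sqrt p .
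\end{equation}
No implied constant below depends on $p$ or $k$.

\section{A Formula for the Matrix Elements}\label{s:form}

\subsection{Cells}
Because $k\ge2$, the map $m\mapsto T(p^{k-1}m)$ is a representation of
$\bbF_p^2$. So $\calH_N$ is the orthogonal sum, over $x\in\bbF_p^2$, of
the \emph{cells}
\[
V_x=\{v: T(p^{k-1}m)v=e_p(\omega(m,x))v\ \text{ for all }m\}.
\]
By \eqref{e:heis} and \eqref{e:egorov},
\begin{equation}\label{e:move}
T(n)V_x=V_{x+n},\qquad U(B)V_x=V_{xB}.
\end{equation}
Thus each cell has dimension $d$ and is preserved by $U(B_0)$.

\begin{lem}\label{l:conic}
There is a constant $c$, with $|c|=1$, such that $U(B_0)^d$ acts on each
$V_x$ as the scalar $c\,e_p(Q(x))$.
\end{lem}

\begin{proof}
Let $Z$ act on each $V_x$ as $e_p(Q(x))$. By \eqref{e:power},
$B_0^d=I+p^{k-1}J$. So \eqref{e:heis} and \eqref{e:polar} give, on
$V_x$,
\begin{align*}
U(B_0)^dT(n)U(B_0)^{-d}&=T(n+p^{k-1}nJ)=e_p(Q(n))\,T(n)T(p^{k-1}nJ)\\
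&=e_p\big(Q(n)+\omega(nJ,x)\big)T(n)=ZT(n)Z^{-1}.
\end{align*}
Hence $Z^{-1}U(B_0)^d$ commutes with every $T(n)$ and is a scalar.
\end{proof}

The next lemma takes the place of the evaluation of exponential sums.

\begin{lem}\label{l:unbiased}
Let $x,y\in\bbF_p^2$ be linearly independent, and let
$n\equiv y-x\pmod p$. Then the eigenvalues of $U(B_0)$ on $V_x$ are
simple, and any unit eigenvectors $v\in V_x$ and $w\in V_y$ of $U(B_0)$
satisfy
\[
|\langle T(n)v,w\rangle|^2=1/d .
\]
\end{lem}

\begin{proof}
Put $w'=T(n)^{-1}w\in V_x$. Let $R$ and $S$ be the restrictions to
$V_x$ of $U(B_0)$ and $T(n)^{-1}U(B_0)T(n)$, rescaled so that $Rv=v$
and $Sw'=w'$. By Lemma \ref{l:conic}, $R^d=S^d=I$. We claim that
\begin{equation}\label{e:trace}
\Tr(R^aS^b)=0\qquad\text{for }0\le a,b<d,\ (a,b)\ne(0,0).
\end{equation}

Write $(a,b)=p^h(a',b')$ with $(a',b')\not\equiv(0,0)\pmod p$. Then
$h\le k-3$, so for $m\in\bbZ^2$ the operator $L=T(p^{k-2-h}m)$ preserves
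every cell. By \eqref{e:egorov} and \eqref{e:power},
\[
U(B_0)^aL\,U(B_0)^{-a}=T(p^{k-2-h}m+p^{k-1}a'mJ)=L\,T(p^{k-1}a'mJ).
\]
On $V_x$ this says $R^aL=e_p(a'\omega(mJ,x))LR^a$. Apply the same
identity on $V_y$ with $b$ in place of $a$. Since $T(n)$ commutes with
$L$ up to a scalar, we get $S^bL=e_p(b'\omega(mJ,y))LS^b$. Therefore
\begin{equation}\label{e:comm}
L^{-1}R^aS^bL=e_p\big(\omega(mJ,a'x+b'y)\big)R^aS^b .
\end{equation}
Now $a'x+b'y\ne0$ and $J$ is invertible modulo $p$, so the scalar
differs from $1$ for a suitable $m$. Taking traces proves
\eqref{e:trace}.

The orthogonal projections onto the fixed spaces of $R$ and $S$ are
$\Pi=\frac1d\sum_{a=0}^{d-1}R^a$ and $\Pi'=\frac1d\sum_{b=0}^{d-1}S^b$.
By \eqref{e:trace}, $\Tr\Pi=\Tr\Pi'=1$ and $\Tr(\Pi\Pi')=1/d$. So the
fixed spaces are the lines through $v$ and $w'$, and
$|\langle v,w'\rangle|^2=\Tr(\Pi\Pi')=1/d$.
\end{proof}

\subsection{Eigenfunctions and their twists}\label{ss:twist}
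Put $\calH(t)=\bigoplus_{Q(x)=t}V_x$ for $t\in\bbF_p$. By Lemma
\ref{l:conic} these are the eigenspaces of $U(B_0)^d$, so each Hecke
eigenfunction lies in one of them.

Let $t\ne0$, so that $\dim\calH(t)=|G|d$. Write a Hecke eigenfunction
in $\calH(t)$ with character $\chi$ as
$\psi=\sum_{x\in\Gamma_t}\psi_x$, where $\psi_x\in V_x$. By
\eqref{e:move},
\begin{equation}\label{e:comp}
U(B)\psi_x=\chi(B)\psi_{xB}\qquad(B\in C).
\end{equation}
Hence each $\psi_x$ has norm $|G|^{-1/2}$ and is an eigenvector of
$U(B_0)$ with eigenvalue $\chi(B_0)$. By Lemma \ref{l:unbiased}, $\chi$
determines one component up to a scalar, and then \eqref{e:comp}
determines the others. So the Hecke eigenfunctions in $\calH(t)$ lie on
exactly $|G|d$ lines, and a Hecke basis has one vector on each line.

Fix a point $x_t\in\Gamma_t$. For a character $\eta$ of $G$, let
$M_\eta$ be the unitary operator on $\calH(t)$ that multiplies
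$V_{x_tg}$ by $\bar\eta(g)$, for each $g\in G$. Then
$U(B)M_\eta=\eta(B\bmod p)M_\eta U(B)$. Thus \emph{$M_\eta$ permutes the
lines of Hecke eigenfunctions in $\calH(t)$.}

\subsection{Intersecting two conics}

\begin{prop}\label{p:formula}
Let $\nu=Q(n)$ and $t\in\bbF_p^*$, and suppose that
$\Delta=D\nu(\nu-4t)$ is nonzero in $\bbF_p$. Let $\psi$ run over the
Hecke eigenfunctions in $\calH(t)$.
\begin{enumerate}
\item If $\Delta$ is not a square, then $X_\nu(\psi)=0$.
\item If $\Delta$ is a square, there are an element $g\in G$ of trace
$2-\nu/t$, independent of $\psi$, and numbers $z(\psi)$ of modulus one,
depending only on the line through $\psi$, such that
\[
X_\nu(\psi)=\frac{2p}{|G|}\re z(\psi),\qquad
z(M_\eta\psi)=\eta(g)z(\psi)\quad\text{for all }\eta .
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{e:move},
\begin{equation}\label{e:sum}
\langle T(n)\psi,\psi\rangle
=\sum_{x:\ x,\,x+n\in\Gamma_t}\langle T(n)\psi_x,\psi_{x+n}\rangle .
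\end{equation}
For $x$ in this sum write $x+n=xg$ with $g\in G$. Then $n=x(g-I)$, so
$\nu=t\det(g-I)=t(2-\Tr g)$. Conversely, each $g\in G$ of trace
$2-\nu/t$ comes from exactly one such point, $x=n(g-I)^{-1}$. For
$g=aI+bJ$ the conditions are
\[
a=1-\frac{\nu}{2t},\qquad Db^2=a^2-1=\frac{\nu(\nu-4t)}{4t^2}.
\]
So the sum is empty if $\Delta$ is not a square. Otherwise it has two
terms, both with $b\ne0$.

In the second case fix one solution $x,g$. Since
$\omega(xg,x)=2bt\ne0$, the vectors $x$ and $x+n$ are linearly
independent. By Lemma \ref{l:unbiased} the number
\[
z(\psi)=|G|\sqrt d\,\langle T(n)\psi_x,\psi_{xg}\rangle
\]
has modulus one, and clearly $z(M_\eta\psi)=\eta(g)z(\psi)$. The other
point in \eqref{e:sum} is $-x-n$. Applying $U(-I)$ and using
\eqref{e:comp}, we see that its term is
\[
\langle T(n)\psi_{-x-n},\psi_{-x}\rangle
=\langle T(-n)\psi_{x+n},\psi_x\rangle
=\overline{\langle T(n)\psi_x,\psi_{x+n}\rangle}.
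\]
As $\sqrt{N/d}=p$, the formula follows.
\end{proof}

\section{Analysis of the Phases}\label{s:phase}
Fix distinct nonzero integers $\nu_1,\dots,\nu_r$ represented by $Q$.
We take $p$ large enough that they stay distinct and nonzero modulo
$p$. The exponent $k$ plays no further role.

\subsection{Multiplicative independence}

\begin{lem}\label{l:indep}
Fix $0\ne l\in\bbZ^r$. There are only $O(1)$ values $t\in\bbF_p^*$ for
which some $g_1,\dots,g_r\in G$ with $\Tr g_i=2-\nu_i/t$ satisfy
$\prod_ig_i^{l_i}=I$.
\end{lem}

\begin{proof}
The Laurent polynomial
\[
\prod_{\sigma\in\{\pm1\}^r}\Big(\prod_i\beta_i^{\sigma_il_i}-1\Big)
\]
is unchanged when any $\beta_i$ is inverted, so it is an integer
polynomial in the quantities $\beta_i+\beta_i^{-1}$. Substituting
$2-\nu_is$ for these gives $P\in\bbZ[s]$, independent of $p$. Since
$g_i+g_i^{-1}=\Tr(g_i)I$, each $t$ in question satisfies $P(1/t)=0$ in
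$\bbF_p$. It therefore suffices to show that $P\ne0$ in $\bbZ[s]$.

Fix complex square roots $\sqrt{\nu_i}$. For small $u$, the numbers
$\beta_i=\exp\big(2\sqrt{-1}\arcsin(u\sqrt{\nu_i})\big)$ satisfy
$\beta_i+\beta_i^{-1}=2-4u^2\nu_i$. If $P=0$, then one of the factors
above, being analytic in $u$, vanishes identically. For that $\sigma$,
\[
\sum_i\sigma_il_i\arcsin(u\sqrt{\nu_i})=0\qquad\text{for all small }u .
\]
All odd Taylor coefficients of $\arcsin$ are nonzero, so
$\sum_i\sigma_il_i\sqrt{\nu_i}\,\nu_i^m=0$ for every $m\ge0$. The
$\nu_i$ are distinct and nonzero, so Vandermonde's determinant forces
$l=0$, a contradiction.
\end{proof}

\subsection{Equidistribution of the phases}
For $E\subseteq\{1,\dots,r\}$, put $\epsilon_i=1$ if $i\in E$ and
$\epsilon_i=-1$ otherwise, and let
\[
\Lambda_E=\Big\{t\in\bbF_p^*:
\Big(\frac{D\nu_i(\nu_i-4t)}p\Big)=\epsilon_i\ \text{ for all }i\Big\}.
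\]
Given a Hecke basis, let $\Psi_E$ be the set of its members that lie in
$\calH(t)$ for some $t\in\Lambda_E$. For $t\in\Lambda_E$ and $i\in E$,
Proposition \ref{p:formula} with $\nu=\nu_i$ provides an element
$g_i(t)\in G$ and phases $z_i(\psi)$.

\begin{prop}\label{p:equi}
As $p\to\infty$ we have $|\Psi_E|/N\to2^{-r}$, and the points
$(z_i(\psi))_{i\in E}$, $\psi\in\Psi_E$, become equidistributed in the
torus $(S^1)^E$.
\end{prop}

\begin{proof}
Expanding the product below and applying \eqref{e:weil} gives
\[
|\Lambda_E|=2^{-r}\sum_{t\in\bbF_p}\prod_{i=1}^r
\Big(1+\epsilon_i\Big(\frac{D\nu_i(\nu_i-4t)}p\Big)\Big)+O(1)
=2^{-r}p+O(\sqrt p).
\]
Since $|\Psi_E|=|\Lambda_E||G|d$, the first assertion follows.

For the second, fix $0\ne l\in\bbZ^E$. For $t\in\Lambda_E$ let $W_t$ be
the average of $\prod_{i\in E}z_i(\psi)^{l_i}$ over the basis vectors in
$\calH(t)$. Each $M_\eta$ permutes the lines through these vectors, so
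\[
W_t=\eta\Big(\prod_{i\in E}g_i(t)^{l_i}\Big)W_t
\qquad\text{for every character $\eta$ of }G.
\]
Thus $W_t=0$ unless $\prod_{i\in E}g_i(t)^{l_i}=I$. By Lemma
\ref{l:indep}, applied to $(\nu_i)_{i\in E}$, this leaves $O(1)$ values
of $t$. The average over all of $\Psi_E$ is therefore
$|\Lambda_E|^{-1}\sum_tW_t=O(1/p)$, and Weyl's criterion applies.
\end{proof}

\section{Back to the Observables}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\nu_1,\dots,\nu_r$ be the nonzero integers with $f^\#(\nu_i)\ne0$.
Take $p$ so large that $p\nmid Q(n)$ for every $n\ne0$ in the support of
$\hat f$. Then $F_j^{(N)}=\sum_if^\#(\nu_i)X_{\nu_i}(\psi_j)$, and by
Proposition \ref{p:formula}
\[
F_j^{(N)}=\frac{2p}{|G|}\sum_{i\in E}f^\#(\nu_i)\re z_i(\psi_j)
\qquad\text{for }\psi_j\in\Psi_E .
\]
Since $p/|G|\to1$, Proposition \ref{p:equi} shows that the distribution
of these numbers converges weakly to that of
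\[
Y_E=2\sum_{i\in E}f^\#(\nu_i)\cos\phi_i ,
\]
where the $\phi_i$ are independent and uniform on $[0,\pi)$. The
convergence holds on every interval. Indeed, if $E\ne\emptyset$ then
$Y_E$ has no atoms, and if $E=\emptyset$ then both $F_j^{(N)}$ and $Y_E$
are exactly zero.

The $2^r$ sets $\Psi_E$ are disjoint and each has limiting density
$2^{-r}$, so together they miss only $o(N)$ basis vectors. Hence
\[
\frac1N\,\#\{j:a\le F_j^{(N)}\le b\}\longrightarrow
2^{-r}\sum_E\Prob(Y_E\in[a,b]).
\]
The right side is $\Prob(Y_f\in[a,b])$, as one sees by conditioning on
the set $E=\{i:\theta_{\nu_i}\ne\pi/2\}$.
\end{proof}

For a complex trigonometric polynomial the same proof gives weak
convergence in $\bbC$.

\begin{proof}[Proof of Corollary \ref{c:smooth}]
We use the Hecke averaging of \cite{KR00,KR05}. For $0\ne n\in\bbZ^2$
let $\mathcal O$ be the $C$-orbit of $n$ modulo $N$. If $B$ fixes $n$,
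it also fixes $nA$, so $Q(n)(B-I)\equiv0\pmod N$. At most $Q(n)^4$
matrices satisfy this. Since $B_0$ has order $p^{k-1}$, we have
$|C|\ge|G|p^{k-1}\ge N/2$, and so $|\mathcal O|\ge N/(2Q(n)^4)$.

The operator $K=|\mathcal O|^{-1}\sum_{m\in\mathcal O}T(m)$ has the same
diagonal as $T(n)$ in a Hecke basis. Therefore
\[
\frac1N\sum_j\big|\sqrt N\langle T(n)\psi_j,\psi_j\rangle\big|^2
\le\Tr(K^*K)=\frac N{|\mathcal O|}\le2Q(n)^4 .
\]
Now truncate the Fourier series of $f$ to $|n|\le\rho$. This changes the
$F_j^{(N)}$ by at most $\sqrt2\sum_{|n|>\rho}|\hat f(n)|Q(n)^2$ in root
mean square, and it changes $Y_f$ by at most
$2\sum_{|n|>\rho}|\hat f(n)|$. Both bounds are independent of $N$ and
tend to zero as $\rho\to\infty$. Testing against bounded Lipschitz
functions, we obtain the corollary from Theorem \ref{t:main}.
\end{proof}

\begin{rem}
The exceptionally large matrix elements of \cite[Theorem 2]{Ke} come
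from tangent conics. Let $k=3$, $p\nmid Q(n)$ and $t=Q(n)/4$. Then
\eqref{e:sum} has the single term $x=-n/2$. On $V_x$ consider
$R=U(B_0)$, the involution $H=U(-I)T(n)$, and
$S=H^{-1}RH=T(n)^{-1}U(B_0)T(n)$. The proof of \eqref{e:comm} applies
with $y=-x$ and $a=b=1$, and shows that $RS$ commutes with all $T(pm)$.
These span the operators on $V_x$, because all other translations move
that cell, so $RS$ is a scalar. Hence $H$ permutes the $p$ eigenlines of
$R$, and it fixes one of them because $p$ is odd. The components
$\psi_x$ of a Hecke basis span $V_x$, so one of them spans the fixed
line. For that eigenfunction
\[
|\langle T(n)\psi,\psi\rangle|=|\langle H\psi_x,\psi_x\rangle|
=\frac1{|G|}\gg N^{-1/3}.
\]
\end{rem}

\end{document}
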